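# Maximal sections of the polydisc and sharp bounds for marginal densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest $k$-dimensional complex section of the polydisc in $\mathbb C^n$ for all $n$ and $k$, with all cases of equality. By rearrangement, the result implies Ball's cube slicing inequalities and Ky's recent determination of the maximal sections of the cube. We also solve the problem for polydiscs and real boxes with unequal sides, provided no side is too large. This gives the exact bound for marginal densities of independent random variables with unequal density bounds in that range. The main tool is an exact determinant identity, which replaces both the Fourier transform and Gaussian transport.

## 1. Introduction

For $\mu\in(0,\infty)^n$, let $D(\mu)\subset\mathbb C^n$ be the product of centred discs of areas $\mu_i$. Let $Q(\mu)\subset\mathbb R^n$ be the centred box with sides $\sqrt{\mu_i}$.

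A *block subspace* is spanned by $k$ vectors $\sum_{i\in B_a}\varepsilon_i\sqrt{\mu_i}\,e_i$, where $B_1,\dots,B_k$ partition $\{1,\dots,n\}$ and $|\varepsilon_i|=1$. It meets $D(\mu)$ in a polydisc of volume $\prod_a\mu(B_a)$, where $\mu(B)=\sum_{i\in B}\mu_i$. A real block subspace meets $Q(\mu)$ in a box whose volume is the square root of this product. Put
$$\Phi_k(\mu)=\max_{B_1,\dots,B_k}\ \prod_{a=1}^k\mu(B_a).$$
If $\mu=\mathbf 1=(1,\dots,1)$ and $n=qk+\ell$ with $0\le \ell<k$, then $\Phi_k(\mathbf 1)=q^{k-\ell}(q+1)^\ell$.

### Known results

Ball [1, 2] proved that $k$-dimensional sections of the cube satisfy
$$\operatorname{vol}_k(Q(\mathbf 1)\cap H)^2\le\min\{(n/k)^k,\,2^{n-k}\}.$$
This is sharp when $k\mid n$ or $n\le 2k$. Sharpening a theorem of Rudelson and Vershynin [11], Livshyts, Paouris and Pivovarov [8] extended these bounds to marginal densities of product measures, allowing unequal density bounds. Madiman, Melbourne and Xu [9] reduced the marginal problem to uniform variables.

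The conjecture that the true maximum for the cube is $\Phi_k(\mathbf 1)^{1/2}$ was proved for $k=2$ by Ivanov and Tsiutsiurupa [5]. Ky [7] proved it in general in November 2026.

For the polydisc, Oleszkiewicz and Pełczyński [10] solved the hyperplane case. Brzezinski [4] extended Ball's method to products of Euclidean balls. Bounds of Ball's type are not sharp when $n>2k$ and $k\nmid n$. To my knowledge the polydisc problem was open in that whole range, even for $k=2$.

### New results

**Theorem 1.** Let $1\le k\le n$ and $n=qk+\ell$ with $0\le\ell<k$. Every complex $k$-dimensional subspace $H\subset\mathbb C^n$ satisfies
$$\operatorname{vol}_{2k}(D(\mathbf 1)\cap H)\le q^{k-\ell}(q+1)^\ell .$$
Equality holds exactly for the block subspaces whose block sizes differ by at most one.

**Theorem 2.** Suppose that $\max_i\mu_i\le\frac1{500k}\sum_i\mu_i$. Then the maximum of $\operatorname{vol}_{2k}(D(\mu)\cap H)$ over complex $k$-dimensional subspaces is $\Phi_k(\mu)$. It is attained only by block subspaces.

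For a density $f$ on $\mathbb R^n$, write $\pi_E(f)(x)=\int_{E^\perp+x}f$.

**Corollary 3.** Let $f(x)=\prod_i f_i(x_i)$, where $f_i\le M_i$ are probability densities on $\mathbb R$, and put $\mu_i=M_i^{-2}$. Suppose that the $\mu_i$ are all equal, or satisfy the hypothesis of Theorem 2. Then for every subspace $E$ of codimension $k$,
$$\|\pi_E(f)\|_\infty\le M_1\cdots M_n\,\Phi_k(\mu)^{1/2},$$
and this bound is attained. In particular, the maximal $k$-dimensional section of $Q(\mu)$ has volume $\Phi_k(\mu)^{1/2}$.

For equal $M_i$ this is Ky's theorem, which is therefore a consequence of Theorem 1. For unequal $M_i$ it is new. One should not expect a closed formula, since computing $\Phi_2$ is the number partitioning problem. I expect that $\Phi_k(\mu)$ is the maximum for every $\mu$, but I do not prove this.

### Method and credit

The starting point is Lemma 5, a form of Gårding's classical description of the fundamental solution of a determinantal differential operator. In codimension one it is related to the replacement identity used by Tang and Tkocz [12]. It gives the bound $2^{n-k}$ in a few lines. It also gives a Brascamp–Lieb inequality with a remainder, which we estimate at a maximizer.

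Several ideas come from Ky [7]:

- varying $n$ and replacing rows, including replacing two rows by a multiple of their sum;
- the packing bound (9);
- the moving cutoff in Proposition 7;
- the random choice of a basis in Section 6.

The first-order conditions in Lemma 9 are complex versions of those in [5]. No computer verification is needed; the longest computation is a ten-line table.

## 2. A determinant identity

On a complex space of dimension $d$ we use Lebesgue measure divided by $\pi^d$, written $|\cdot|$. Let the *rows* $v_1,\dots,v_n$ span $\mathbb C^k$, and put
$$z_i=\langle z,v_i\rangle,\qquad t_i=|z_i|^2,\qquad y_i=1-t_i,\qquad K=\{z:\ t_i\le1\text{ for all }i\}.$$
The symbols $\mathbb P$ and $\mathbb E$ refer to the uniform distribution on $K$.

If $H$ is the image of $z\mapsto(\sqrt{\mu_i/\pi}\,z_i)_i$, then $\operatorname{vol}_{2k}(D(\mu)\cap H)$ equals
$$F(v)=|K|\det\Big(\sum_i\mu_iv_iv_i^*\Big).$$
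After a linear change of variable the rows are *normalized*, meaning $\sum\mu_iv_iv_i^*=I$. Then $F=|K|$. By compactness, $F$ attains its maximum.

**Lemma 4.** Let $w\ge0$ be integrable, log-concave and invariant under $z\mapsto e^{\mathrm i\alpha}z$. For $v\ne0$, the integral of $w$ over $\{\langle z,v\rangle=\zeta\}$ is a nonincreasing function of $|\zeta|$. Hence $|\langle z,v\rangle|^2$ has a nonincreasing density under $w\,dz$.

*Proof.* The integral is radial in $\zeta$, and it is log-concave by Prékopa's theorem. ∎

For a $k$-element set $S$, put $\Delta_S=|\det(v_i)_{i\in S}|^2$.

**Lemma 5.** Let $\gamma_i$ be continuous probability densities on $(0,1)$, and let $\phi_i(t)=\int_t^1\gamma_i$. Then
$$\sum_{|S|=k}\Delta_S\int_K\prod_{i\in S}\gamma_i(t_i)\prod_{j\notin S}\phi_j(t_j)\,dz=1.$$

*Proof.* We first show that
$$\sum_S\Delta_S\int_{\mathbb C^k}\prod_{i\in S}(-\phi_i'(t_i))\prod_{j\notin S}\phi_j(t_j)\,dz=\prod_i\phi_i(0)$$
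whenever $\phi_i(t)=e^{-t}\Psi_i(e^{-t})$ with $\Psi_i\in C^1[0,1]$. Both sides are multilinear and continuous in the $\Psi_i$. So it suffices to take monomials, that is, $\phi_i=e^{-a_it}$ with $a_i\ge1$.

Put $A=\sum a_iv_iv_i^*$. By Cauchy–Binet the left side is $\det A\int e^{-\langle Az,z\rangle}dz=1$, as required.

This proves the lemma for compactly supported $\gamma_i$. Monotone convergence gives the general case. ∎

**Proposition 6.** If $\mu=\mathbf 1$, then $F\le2^{n-k}$.

*Proof.* Take $\gamma_i=1$. Each $y_j$ is concave, so by Lemma 4 the factors $y_j$ can be removed one at a time, each at the cost of a factor $\frac12$. Thus
$$1=\sum_S\Delta_S\int_K\prod_{j\notin S}y_j\ \ge\ 2^{k-n}|K|\sum_S\Delta_S=2^{k-n}F.\qquad∎$$

For normalized nonzero rows, put
$$h_i=|v_i|^{-2},\quad c_i=\mu_i/h_i,\quad u_i=v_i/|v_i|,\quad \cos\theta_{ij}=|\langle u_i,u_j\rangle|,\quad p_{ij}=c_j\cos^2\theta_{ij}.$$
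Then $\sum c_iu_iu_i^*=I$, $\sum c_i=k$ and $\sum_jp_{ij}=1$.

Let $\chi(x)=\log x-1+1/x$ for $x\ge1$, and $\chi(x)=0$ for $0\le x\le1$. Note that
$$\int_0^\infty\chi(b/y)\,dy=b/2.\tag{1}$$
Call $\psi\in C^1[0,1]$ *admissible* if it increases from $0$ to $1$ and $1\le y\psi'(y)/\psi(y)\le 7/5$ for $y>0$.

**Proposition 7.** Let $\psi_1,\dots,\psi_n$ be admissible. Put $d_i=\psi_i'(y_i)/(h_i\psi_i(y_i))$ and
$$G_{ij}=\int_{\min(1,d_j/d_i)}^1\frac{p_{ij}(1-u)}{1-p_{ij}(1-u)}\,\frac{du}u,\qquad g_i=\mathbb E\Big[\log\psi_i'(y_i)+\sum_jG_{ij}\Big].$$
Then $G_{ij}\ge p_{ij}\chi(d_i/d_j)$, and
$$\log|K|\le\sum_ic_i(\log h_i-g_i).\tag{2}$$

*Proof.* The first claim follows by dropping the denominator $1-p_{ij}(1-u)$.

Fix an interior point $z$ of $K$, and let $A(\tau)=\sum c_j\min(d_j,\tau)u_ju_j^*$. Then $\langle Au_i,u_i\rangle=\tau(1-\omega_i)$, where $\omega_i=\sum_jp_{ij}(1-d_j/\tau)_+$. Since $\langle A^{-1}u_i,u_i\rangle\ge\langle Au_i,u_i\rangle^{-1}$,
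$$\frac d{d\tau}\log\det A\ge\sum_{i:\,d_i>\tau}\frac{c_i}\tau\Big(1+\frac{\omega_i}{1-\omega_i}\Big).$$
The function $\omega/(1-\omega)$ is superadditive. Integrating from $\tau=\min d_j$, where $A=\tau I$, gives
$$\log\det\sum c_id_iu_iu_i^*\ge\sum_i c_i\Big(\log d_i+\sum_jG_{ij}\Big).$$
Lemma 5 with $\phi_i(t)=\psi_i(1-t)^{c_i}$ reads
$$1=|K|\ \mathbb E\Big[\prod_i\psi_i(y_i)^{c_i}\det\sum_i c_id_iu_iu_i^*\Big].$$
Now apply Jensen's inequality. The terms $\log\psi_i'(y_i)$ are integrable, because $y^{2/5}\le\psi_i'(y)\le7/5$ and $\mathbb E|\log y_i|\le1$ by Lemma 4. ∎

## 3. Maximizers

In this section the normalized rows maximize $F$ for given $n,k,\mu$.

Replacing $v_i$ by $v_j$ does not shrink $K$. It changes the determinant to
$$(1-\mu_i|v_i|^2)(1+\mu_i|v_j|^2)+\mu_i^2|\langle v_i,v_j\rangle|^2,$$
which must be at most $1$. Hence no row vanishes, and
$$h_i\le h_j+\mu_i\sin^2\theta_{ij}.\tag{3}$$
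In particular, parallel rows have equal lengths.

**Lemma 8.** Let $\zeta$ be the image of a uniform point of a convex body under an affine map into the closed unit disc. Let its mean have modulus $a$. Then the mean $\bar y$ of $1-|\zeta|^2$ satisfies
$$\bar y\ge\frac{1-a^2}2\max\Big\{1,\frac{8a}{3(1+a)}\Big\}.$$

*Proof.* We claim that the component $X$ of $\zeta$ in any real unit direction has variance at most $\bar y/2$.

We use the localization lemma [6]. If continuous functions on a convex body satisfy $\int f_1=0$ and $\int f_2>0$, then the same holds for some log-concave probability measure on a segment in the body. Let $\bar X$ be the mean of $X$, and take $f_1=X-\bar X$ and $f_2=f_1^2-\frac12(1-|\zeta|^2)$.

The image of a segment lies on a chord of the disc. After rescaling the chord, it suffices to prove that a log-concave variable $T$ in $[-1,1]$ has variance at most half the mean of $1-T^2$.

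For a given mean, the second moment of $T$ is largest for the density proportional to $e^{\alpha t}$ on $[-1,1]$. Indeed, the density of $T$ exceeds this one only on an interval. We may take $\alpha>0$, the case $\alpha=0$ being a limit. With $L(\alpha)=\coth\alpha-1/\alpha$, the variance is then $L'(\alpha)$ and the mean of $1-T^2$ is $2L(\alpha)/\alpha$. The claim follows from the concavity of the Langevin function $L$ on $[0,\infty)$.

Rotate so that $\zeta$ has mean $a$. Then
$$1-a^2=\bar y+\operatorname{Var}\operatorname{Re}\zeta+\operatorname{Var}\operatorname{Im}\zeta\le2\bar y .$$
Also, a nonnegative log-concave variable has variance at most its squared mean, so $\operatorname{Var}\operatorname{Re}\zeta\le(1-a)^2$. Hence $1-a^2\le\frac32\bar y+(1-a)^2$, that is, $\bar y\ge\frac43a(1-a)$. ∎

Now let $\mu=\mathbf 1$. Let $m_i$ be the number of rows parallel to $v_i$, including $v_i$ itself. Put
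$$W_i=m_ic_i\le1,\qquad \sigma_{ij}=h_ip_{ij}.$$
If $W_i=1$, then $h_i=m_i$ and all nonparallel rows are orthogonal to $v_i$. So $H$ is a block subspace if every $W_i$ equals $1$.

**Lemma 9.** Suppose $W_i<1$, and let $\Gamma=K\cap\{z_i=1\}$. The density of $t_i$ tends to $W_i$ at $1$, and the centroid of $\Gamma$ is $h_iv_i$. If $w(y,y')\ge0$ is nondecreasing in $y'$, then
$$\mathbb E\,w(y_i,y_j)\ge W_i\,\mathbb E_\Gamma\int_0^1w(y,y_j)\,dy,\tag{4}$$
where $\mathbb E_\Gamma$ is the average over $\Gamma$. Moreover,
$$\mathbb E_\Gamma\, y_j\ge\frac{1-\sigma_{ij}}2\max\Big\{1,\frac{8\sqrt{\sigma_{ij}}}{3(1+\sqrt{\sigma_{ij}})}\Big\}.\tag{5}$$

*Proof.* Let $\|z\|$ be the maximum of $|z_j|$ over the rows not parallel to $v_i$. This is a norm, because $W_i<1$. Replace the $m_i$ parallel rows by copies of $v_i+\varepsilon v$. In polar coordinates, the new body has measure
$$\frac{h_i}k\int_{\{z_i=1\}}\max\{|1+\varepsilon\langle z,v\rangle|,\|z\|\}^{-2k}\,dz .$$
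The set $\{\|z\|=1\}$ is null in this hyperplane. So the derivative at $\varepsilon=0$ is $-2h_i\int_\Gamma\operatorname{Re}\langle z,v\rangle\,dz$. The determinant has derivative $2m_i\operatorname{Re}\langle v_i,v\rangle$. By maximality,
$$h_i\int_\Gamma z\,dz=m_i|K|\,v_i .$$
Pairing with $v_i$ gives $h_i|\Gamma|=W_i|K|$, and so the centroid is $h_iv_i$.

The density of $t_i$ at $t$ is $h_i|K\cap\{z_i=\sqrt t\}|/|K|$. It is nonincreasing and upper semicontinuous, so it tends to $W_i$ at $1$.

By Lemma 4, $|K\cap\{z_i=\sqrt t,\ y_j\ge b\}|$ is nonincreasing in $t$ for each $b$. Comparing with $t=1$ gives (4). Finally $|\mathbb E_\Gamma z_j|^2=\sigma_{ij}$, so (5) follows from Lemma 8. ∎

## 4. A gain from bounded central slices

In this section $\mu$ is arbitrary and the rows are normalized and nonzero. We assume that
$$|K\cap v^\perp|\le\Lambda|K|\quad\text{for all }v\ne0.\tag{6}$$

Let $v,w$ be linearly independent, and let $f$ be the joint density of $\langle z,v\rangle$ and $\langle z,w\rangle$. For $\eta\in\mathbb C$, the function $t\mapsto f(\sqrt t,\eta\sqrt t)$ is nonincreasing, as in Lemma 4. Its integral is the density of $\langle z,w-\bar\eta v\rangle$ at $0$. Hence
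$$\int_0^\infty f(\sqrt t,\eta\sqrt t)\,dt\le\frac\Lambda{|w-\bar\eta v|^2}.\tag{7}$$

By monotonicity, $f(\zeta,\zeta')\le\Lambda/|\bar\zeta w-\bar\zeta'v|^2$. Take $v=v_i$, $w=v_j$ and average over the phases. The mean of $(A-B\cos\alpha)^{-1}$ over the circle is $(A^2-B^2)^{-1/2}$. Here $A=t_i/h_j+t_j/h_i$ and $B=2\cos\theta_{ij}\sqrt{t_it_j/(h_ih_j)}$. Thus, for nonparallel rows, the density of $(t_i,t_j)$ is at most
$$\frac{M_{ij}}{\sqrt{t_it_j}},\qquad M_{ij}=\frac{\Lambda\sqrt{h_ih_j}}{2\sin\theta_{ij}} .$$

Assume also that $h_j/h_i\ge5/6$ for all $i,j$. Then, for any admissible $\psi_1,\dots,\psi_n$,
$$G_{ij}\ge p_{ij}\,\chi(r_0y_j/y_i),\qquad r_0=\tfrac56\cdot\tfrac57=\tfrac{25}{42}.\tag{8}$$

**Lemma 10.** Fix $i$. For the rows $j$ not parallel to $v_i$, choose $0\le b_j\le\frac1{15}$ and $0\le\nu_j\le\frac52p_{ij}$, with $\sum\nu_j\le1$. There is an admissible $\psi_i$ such that, whatever the other admissible $\psi_j$ are,
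$$g_i\ge\sum_j\nu_j\,(0.15\,b_j-0.185\,M_{ij}b_j^2).$$

*Proof.* Define
$$\psi_i'(y)=Z^{-1}\exp\Big(-\tfrac25\sum_j\nu_j\chi(b_j/y)\Big),$$
where $Z$ makes the integral over $[0,1]$ equal to $1$. This function is nondecreasing and $y^{-2/5}\psi_i'(y)$ is nonincreasing, so $\psi_i$ is admissible.

Since $\int_0^1(xe^{1-x})^{2/5}dx=0.8487\ldots$, convexity of the exponential gives $Z\le1-0.15\sum\nu_jb_j$. By (8),
$$g_i\ge-\log Z-\tfrac25\sum_j\nu_j\,\mathbb E\big(\chi(b_j/y_i)-\chi(r_0y_j/y_i)\big)_+ .$$
The last integrand is supported on $\{y_i<b_j,\ y_j<b_j/r_0\}$. There the joint density of $(y_i,y_j)$ is at most $1.1M_{ij}$. By (1), the Lebesgue integral of the integrand is $b_j^2/(4r_0)$. Finally, $\frac25\cdot1.1/(4r_0)<0.185$. ∎

## 5. Proof of Theorem 1

Let $\mu=\mathbf 1$ and fix an integer $q\ge1$. We prove by induction on $k$ that
$$F\le U(n,k):=q^k(1+1/q)^{n-qk}\qquad\text{for all }n\ge k,$$
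with equality only for block subspaces with block sizes in $\{q,q+1\}$. Taking $q=\lfloor n/k\rfloor$ gives the theorem. For $k=0$ we have $F=1$, and only the inequality is needed.

For normalized rows, $K$ lies in a ball of radius $\sqrt n$. So $F/U(n,k)\to0$ as $n\to\infty$, and this ratio attains its maximum over all $n$ and all rows. Take any normalized maximizer. Block subspaces show that $|K|\ge U(n,k)$.

Duplicating row $i$ multiplies $F$ by $1+c_i$. If $c_i<1$, deleting it multiplies $F$ by at least $1-c_i$. Therefore
$$h_i=q+x_i\quad\text{with }0\le x_i\le1 .$$

**It suffices to show that every $W_i$ equals $1$.** Then $H$ is a block subspace with block sizes $q$ and $q+1$, and $F=U(n,k)$.

Suppose first that $q=1$. If $W_j<1$, some basis $S$ omits $j$, and $\mathbb Ey_j>\frac12$ by Lemmas 4 and 9. The inequality in Proposition 6 is then strict, a contradiction.

From now on $q\ge2$.

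### 5.1. Reduction

The projections of the rows onto any $v^\perp$ are normalized. So by induction (6) holds with
$$\Lambda=\frac{U(n,k-1)}{U(n,k)}=\frac{(1+1/q)^q}q\le\frac98 .$$

For $h=q+x$ put
$$\lambda(h)=\log h-(1-x)\log q-x\log(q+1)=\int_0^\infty\frac{x(1-x)\,d\tau}{(q+\tau)(h+\tau)(q+1+\tau)} .$$
The denominator is at least $((q(q+1)h)^{1/3}+\tau)^3$. Hence
$$4h^2\lambda(h)\le N(h)\,x(1-x),\qquad N(h)=2\Big(\frac{h^2}{q^2+q}\Big)^{2/3}\le2\Big(1+\frac1q\Big)^{2/3}.$$

Since $\sum c_i=k$ and $\sum c_ih_i=n$, inequality (2) becomes
$$0\le\log\frac{|K|}{U(n,k)}\le\sum_ic_i\big(\lambda(h_i)-g_i\big).\tag{$*$}$$
We show that the right side is negative if some $W_i<1$. Note that $\lambda(h_i)=0$ when $W_i=1$.

By (3), $\sigma_{ij}\le1$, with equality only for parallel rows. Also $\sum_j\sigma_{ij}=h_i$. A sum of independent Bernoulli variables with means $\sigma_{ij}$ is integer-valued with mean $q+x_i$, so its variance satisfies
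$$\sum_j\sigma_{ij}(1-\sigma_{ij})\ge x_i(1-x_i).\tag{9}$$
The left side is positive when $W_i<1$.

### 5.2. Nonparallel rows are separated

**Lemma 11.** If $\theta=\theta_{ij}$ satisfies $0<\sin^2\theta\le0.28$, then
$$h_ih_j\sin\theta\ge\frac5\Lambda\cos^6\frac\theta2 .$$

*Proof.* Change a phase so that $\langle v_i,v_j\rangle\ge0$. Put
$$v=\tfrac12(v_i+v_j),\quad w=\tfrac12(v_i-v_j),\quad a=|v|^2\le\tfrac12,$$
$$\omega=|v|^2|w|^2-\langle v,w\rangle^2=\tfrac14c_ic_j\sin^2\theta,\quad \kappa=\sqrt\omega/a .$$
We have $a\ge\sqrt{c_ic_j}\cos^2(\theta/2)$. Hence $\kappa^2\le\tan^2(\theta/2)\le\frac1{12}$, and it suffices to prove that $\kappa\ge2.5\,a^2/\Lambda$.

By (3), $|\langle v,w\rangle|=\frac14|c_i-c_j|\le\omega$. So $|w|^2\le a\kappa^2(1+a^2\kappa^2)$.

Let $\varepsilon=2\kappa^2$, and replace $v_i,v_j$ by two copies of $\sqrt{1+\varepsilon}\,v$. The new determinant is
$$\det(I+2\varepsilon vv^*-2ww^*)=1+2\varepsilon a-2|w|^2-4\varepsilon\omega\ge1+X,$$
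where $X=2a\kappa^2(1-(4a+a^2)\kappa^2)$.

Let $t=|\langle z,v\rangle|^2$, $\tau=1/(1+\varepsilon)$ and $P=\mathbb P(t>\tau)$. The new body contains $K\cap\{t\le\tau\}$. By maximality $(1-P)(1+X)\le1$, so
$$X\le P(1+X)\le P(1+\kappa^2).$$

To estimate $P$, write $\eta=\langle z,w\rangle/\langle z,v\rangle=\xi+\mathrm iu$. On $K$ we have $t\le T=1/(1+b)$, where $b=2|\xi|+\xi^2+u^2$. Suppose $T>\tau$. Chebyshev's integral inequality on $[0,T]$ and (7) give
$$\int_\tau^Tt\,f(\sqrt t,\eta\sqrt t)\,dt\le\frac{T^2-\tau^2}{2T}\cdot\frac\Lambda{|w-\bar\eta v|^2}\le\frac{(1+\varepsilon/2)(\varepsilon-2|\xi|-u^2)}{(1+\varepsilon)^2}\cdot\frac\Lambda{a(\kappa^2+u^2)} .$$
Integrating against $d\xi\,du/\pi$, first in $\xi$, and then rescaling $u$ by $\kappa$, we get
$$P\le\frac{1+\kappa^2}{(1+2\kappa^2)^2}\,\frac{\Lambda\kappa^3}{\pi a}\int_0^{\sqrt2}\frac{(2-u^2)^2}{1+u^2}\,du .$$
The integral equals $9\arctan\sqrt2-\frac{13}3\sqrt2<0.7861\,\pi$. Also $(1+2\kappa^2)^2/(1+\kappa^2)^2\ge1+1.9\kappa^2$ for $\kappa^2\le\frac1{12}$. Therefore
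$$\kappa\ge2.544\,\frac{a^2}\Lambda\,\big(1-(4a+a^2)\kappa^2\big)(1+1.9\kappa^2).$$

Since $a\le\frac12$ and $\Lambda\le\frac98$, this gives $\kappa\ge1.83a^2$, and so $a<0.4$. The product of the last two factors is then at least $(1-1.76\kappa^2)(1+1.9\kappa^2)\ge0.988$. Hence $\kappa\ge2.5\,a^2/\Lambda$. ∎

### 5.3. The case $q\ge5$

Here $h_j/h_i\ge5/6$ and $\Lambda(q+1)<3$.

Nonparallel rows satisfy $\sin\theta_{ij}\ge1.5/(q+1)$. Otherwise $\sin\theta_{ij}<\frac14$, so $\cos^6(\theta_{ij}/2)>0.95$, and Lemma 11 is contradicted. It follows that $M_{ij}\le q+1$.

**Rows with $m_i\le3$.** Here $1-W_i\ge\frac25$. Apply Lemma 10 with $\nu_j=p_{ij}/(1-W_i)$ and $b_j=\frac2{5(q+1)}$. It gives
$$g_i\ge\frac{0.0304}{q+1}>\frac1{8q^2}\ge\lambda(h_i).$$

**Rows with $m_i\ge4$.** Take $\psi_i(y)=y$, so that $g_i\ge0$. If $W_i<1$, then (8), (4), (1) and (5) give
$$4h_i^2g_i\ge m_ir_0\sum_j\sigma_{ij}(1-\sigma_{ij}).$$
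We have $m_ir_0>2.38$ and $N(h_i)<2.26$. By (9), $g_i>\lambda(h_i)$.

So $(*)$ forces every $W_i$ to equal $1$.

### 5.4. The cases $q=2,3,4$

Take $\psi_i(y)=y$ for all $i$. For nonparallel rows $i,j$ write
$$s=\sin^2\theta_{ij},\qquad\rho=1-s,\qquad r=h_j/h_i\le\tfrac32,\qquad\sigma=\sigma_{ij}=\rho/r .$$
By (3), $|r-1|\le s/h_i$.

Suppose $W_i<1$. Since $d_j/d_i=y_i/(ry_j)$, inequality (4) gives
$$\mathbb EG_{ij}\ge W_i\,\mathbb E_\Gamma\int_0^1\min\Big\{ry_j,\frac1u\Big\}\frac{p_{ij}(1-u)}{1-p_{ij}(1-u)}\,du\ \ge\ \frac{W_i\,r\,p_{ij}}2\cdot\frac{0.985}{1-\frac23p_{ij}}\ \mathbb E_\Gamma y_j .$$
For the second step, bound the minimum below by $ry_j\min\{1,\frac2{3u}\}$. Then apply Chebyshev's and Jensen's inequalities for the probability measure $2(1-u)\,du$. Under this measure, $\min\{1,\frac2{3u}\}$ has mean $\frac49+\frac43\log\frac32>0.985$, and $1-u$ has mean $\frac23$.

We have $p_{ij}\ge\rho/(q+1)$ and $\sqrt\sigma\ge a(s):=\sqrt{(1-s)/(1+s/q)}$. So (5) gives
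$$\mathbb EG_{ij}\ge\tfrac14W_i\,p_{ij}\,\beta(s)(r-\rho),\qquad \beta(s)=0.985\,\frac{\max\big\{1,\frac{8a(s)}{3(1+a(s))}\big\}}{1-\frac{2(1-s)}{3(q+1)}} .$$
This also holds when $W_i=1$, since then $p_{ij}=0$.

Put $b_{ij}=(m_i-1)(r-\rho)+s>0$, so that $m_i(r-\rho)=b_{ij}+(r-1)$. The weight $c_ip_{ij}\beta(s)$ is symmetric in $i,j$, and
$$c_i(c_i/c_j-1)+c_j(c_j/c_i-1)\ge0 .$$
So the terms $r-1$ contribute a nonnegative total, and
$$\sum_ic_ig_i\ge\sum_i\frac{c_i}{4h_i^2}\,\Sigma_i,\qquad\Sigma_i=\sum_{j:\ v_j\nparallel v_i}\sigma_{ij}\,\beta(\sin^2\theta_{ij})\,b_{ij}.$$

Fix $i$ with $W_i<1$ and drop the index $i$. By $(*)$, it remains to prove
$$\Sigma>N(h)\,x(1-x).\tag{10}$$
Since $\Sigma>0$, we may assume $0<x<1$. The numbers $\sigma_{ij}$ occurring in $\Sigma$ add up to $h-m$. There are three cases.

**Case A: $m\ge3$.** Then $q\ge3$.

If $r\le1$, then $r\ge\frac34$ and $s=1-r\sigma\ge1-\sigma$. If $r\ge1$, then $s\ge1-\sigma-s/3$, so $s\ge\frac34(1-\sigma)$. Since $r-\rho=r(1-\sigma)$, in both cases $b_{ij}\ge\frac52(1-\sigma)$.

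Now $0.985\cdot\frac52>2.46$ and $N(h)<2.43$, so (10) follows from (9).

**Case B: $m=q=2$.** The matrix $I-Wu_iu_i^*-c_ju_ju_j^*$ is positive semidefinite. Taking its determinant gives $\rho\le\frac x2(h_j-1)$. Also
$$\beta(s)\,b_{ij}\ge0.985\,\frac{1+h_j/h-2\rho}{1-2\rho/9}.$$
The fraction decreases in $\rho$. After substituting $\rho=\frac x2(h_j-1)$, it is a monotone function of $h_j\in[2,3]$. At $h_j=2$ it is at least
$$1-x+\frac2h\ge(1-x)\Big(2+\frac{x+x^2}2\Big).$$
At $h_j=3$ it equals
$$(1-x)\,\frac{2+1/h}{1-2x/9}\ge(1-x)\Big(\frac73+\frac x2\Big).$$

By convexity, $N(h)\le1.53+1.1x$. On $[0,1]$ this is less than both $0.985(2+\frac{x+x^2}2)$ and $0.985(\frac73+\frac x2)$. Since $h-m=x$, inequality (10) follows.

**Case C: $m\le2$ and $m<q$.** We have $r-\rho\ge s(1-1/h)$, so $b_{ij}\ge s\,(m-\frac{m-1}h)$. It therefore suffices to show, for each nonparallel $j$, that
$$s\beta(s)>\delta:=\frac{N(h)\,x(1-x)}{D_m(h)},\qquad D_1=h-1,\quad D_2=(h-2)\Big(2-\frac1h\Big).$$

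Suppose that $s\beta(s)\le\delta$. We use three facts.

1. $N/D_1$ decreases on $[2,4]$ and increases on $[4,5]$. For $q=3$, $N/D_2$ decreases. Also $D_2\ge D_1$ for $h\ge3.5$. So a lower bound for $h$ gives an upper bound for $\delta$. In all cases $\delta\le0.382$, and hence $s<0.4$.
2. On $[0,0.4]$ we have $|(\log\beta)'|\le\frac12(\frac53+\frac12)+\frac27<2.5$. So $s\beta(s)$ is increasing there.
3. If $s\le s_0\le0.28$, then Lemma 11 and (3) give
$$h\cdot\min\{h+s_0,\ q+1\}\ge R(s_0):=\frac5{\Lambda\sqrt{s_0}}\Big(\frac{1+\sqrt{1-s_0}}2\Big)^3 .$$

Read each line of the table as follows. The lower bound for $h$ gives the upper bound for $\delta$. This forces $s<s_0$. Then fact 3 gives the lower bound for $h$ in the next line.

| $q$ | $h\ge$ | $\delta\le$ | $s_0$ | $s_0\beta(s_0)\ge$ | $R(s_0)\ge$ |
|---|---|---|---|---|---|
| 2 | 2 | 0.382 | 0.28 | 0.387 | 6.63 |
| 2 | 2.43 | 0.346 | 0.245 | 0.348 | 7.32 |
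| 2 | 2.58 | 0.331 | 0.231 | 0.3319 | 7.64 |
| 2 | 2.65 | 0.307 | 0.212 | 0.308 | 8.11 |
| 2 | 2.74 | 0.257 | 0.175 | 0.262 | 9.2 |
| 3 | 3 | 0.248 | 0.18 | 0.256 | 12.89 |
| 3 | 3.5 | 0.203 | 0.14 | 0.204 | 15.1 |
| 3 | 3.8 | 0.130 | 0.1 | 0.149 | 18 |
| 4 | 4 | 0.146 | 0.102 | 0.147 | 23.6 |
| 4 | 4.8 | 0.093 | 0.08 | 0.116 | 27 |

For each $q$, the last line has $R(s_0)>(q+1)^2$, contradicting fact 3. This proves (10), and with it Theorem 1. ∎

## 6. Proof of Theorem 2

Scale so that $\sum\mu_i=k$. Then $\mu_i\le\vartheta:=1/500$. Take a normalized maximizer. By (3) and $\sum c_ih_i=\sum c_i$, every $h_i$ lies in $[1-\vartheta,1+\vartheta]$. Put
$$\mathcal E=\sum_{i,j}c_ic_j\cos^2\theta_{ij}\sin^2\theta_{ij}.$$

**Step 1: an upper bound for the volume.** Choose a set $J$ with $0.498\le\mu(J)\le0.5$. For a unit vector $v$, replace all rows in $J$ by $v/\sqrt\tau$. The new body contains $K\cap\{|\langle z,v\rangle|^2\le\tau\}$. The new determinant is at least
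$$\Big(1-\sum_{i\in J}c_i\Big)\frac{\mu(J)}\tau\ge\frac{0.248}\tau .$$
By maximality, $\mathbb P(|\langle z,v\rangle|^2\le\tau)\le4.1\,\tau$. Letting $\tau\to0$ gives (6) with $\Lambda=4.1$. Thus $M_{ij}\le2.1/\sin\theta_{ij}$.

Apply Lemma 10 to every row, with $\nu_j=p_{ij}$ and $b_j=\frac1{15}\sin\theta_{ij}$. It gives $g_i\ge0.008\sum_jp_{ij}\sin\theta_{ij}$. By (2),
$$\log F\le\sum_i c_i\log h_i-0.008\,\mathcal E.\tag{11}$$

**Step 2: an adapted orthonormal basis.** For a Hermitian matrix $X$, let
$$\mathcal N(X)=\|X\|_{HS}^2-\sum_ic_i\langle Xu_i,u_i\rangle^2 .$$
This quadratic form satisfies $0\le\mathcal N(X)\le\|X\|_{HS}^2$, because $\sum c_i|Xu_i|^2=\|X\|_{HS}^2$.

Choose a random basis $S$ with probability $\Delta_S\prod_{i\in S}\mu_i$. By Cauchy–Binet, $S$ contains $i$ with probability $c_i$. It contains two distinct indices $i,j$ with probability $c_ic_j\sin^2\theta_{ij}$.

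Let $V$ be the matrix with columns $u_a$, $a\in S$, and let $G=V^*V$. Then both $\sum_{a\in S}\mathcal N(u_au_a^*)$ and $\|G-I\|_{HS}^2$ have mean $\mathcal E$. The columns $f_a$ of $VG^{-1/2}$ are orthonormal, and
$$\sum_a\|f_af_a^*-u_au_a^*\|_{HS}^2\le2\sum_a|f_a-u_a|^2=2\|G^{1/2}-I\|_{HS}^2\le2\|G-I\|_{HS}^2 .$$
By the triangle inequality, $\sum_a\mathcal N(f_af_a^*)$ has mean at most $(1+\sqrt2)^2\mathcal E$.

So there is an orthonormal basis for which the numbers $x_{ia}=|\langle u_i,f_a\rangle|^2$ satisfy
$$\sum_ax_{ia}=1,\qquad\sum_ic_ix_{ia}=1,\qquad\sum_ic_i\Big(1-\sum_ax_{ia}^2\Big)\le6\,\mathcal E .$$

**Step 3: a good partition.** Put each $i$ into block $B_a$ with probability $x_{ia}$, independently. Let
$$L_a=\sum_i\mu_ix_{ia}=\sum_ic_ix_{ia}h_i\ge1-\vartheta .$$
By concavity, $\sum_a\log L_a\ge\sum_i c_i\log h_i$.

Expanding the product shows that $\prod_a\mu(B_a)$ has mean $P\prod_aL_a$. Here $P$ is the probability that independent indices $I_a$, equal to $i$ with probability $\mu_ix_{ia}/L_a$, are all distinct.

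Let $\varepsilon_{ab}$ be the probability that $I_a=I_b$. Then
$$\sum_{b\ne a}\varepsilon_{ab}\le\frac\vartheta{1-\vartheta},\qquad\sum_{a<b}\varepsilon_{ab}\le\frac{\vartheta(1+\vartheta)}{2(1-\vartheta)^2}\cdot6\,\mathcal E\le0.0061\,\mathcal E .$$

We use the Lovász local lemma. Suppose that each event $A$ has probability at most $w_A\prod_{A'\sim A}(1-w_{A'})$, where $0\le w_A<1$ and the product runs over its neighbours in a dependency graph. Then no event occurs with probability at least $\prod_A(1-w_A)$.

Two collision events are neighbours when they share an index. By the first bound above, the hypothesis holds with $w_{ab}=1.1\,\varepsilon_{ab}$. Hence $\log P\ge-1.2\sum_{a<b}\varepsilon_{ab}$, and
$$\log\Phi_k(\mu)\ge\sum_i c_i\log h_i-0.0074\,\mathcal E .$$

Compare this with (11). Since $F\ge\Phi_k(\mu)$ at a maximizer, we get $\mathcal E=0$ and $F=\Phi_k(\mu)$. Any two rows are therefore parallel or orthogonal. Parallel rows have equal lengths by (3), so $H$ is a block subspace. ∎

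## 7. Proof of Corollary 3

Let $H=E^\perp$, and let $v_i\in\mathbb R^k$ be the rows of an isometry from $\mathbb R^k$ onto $H$. Fix $x\in E$ and define densities on $\mathbb C=\mathbb R^2$ by
$$\tilde f_i(\zeta)=f_i(x_i+\operatorname{Re}\zeta)\,f_i(x_i+\operatorname{Im}\zeta)\le M_i^2 .$$
With ordinary Lebesgue measure,
$$\pi_E(f)(x)^2=\int_{\mathbb C^k}\prod_i\tilde f_i(\langle z,v_i\rangle)\,dz .$$
A zero row contributes a constant factor of at most $M_i^2$, so we may ignore such rows.

The coefficients of the $v_i$ are real. So the Brascamp–Lieb–Luttinger inequality [3] applies: the integral does not decrease when each $\tilde f_i$ is replaced by its symmetric decreasing rearrangement in the plane.

The rearranged functions are mixtures of indicators of centred discs. By Lemma 4, the integral is linear in each of them with a radially nonincreasing kernel. We may therefore replace them, one at a time, by $M_i^2$ times the indicator of the centred disc of area $\mu_i$. This gives
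$$\pi_E(f)(x)^2\le\prod_iM_i^2\cdot\operatorname{vol}_{2k}\big(D(\mu)\cap(H+\mathrm iH)\big).$$

Now apply Theorem 1 or Theorem 2. Equality holds when $f$ is uniform on $Q(\mu)$ and $E^\perp$ is an optimal real block subspace. ∎

## References

1. K. Ball, *Cube slicing in $\mathbb R^n$*, Proc. Amer. Math. Soc. 97 (1986), 465–473.
2. K. Ball, *Volumes of sections of cubes and related problems*, Lecture Notes in Math. 1376 (1989), 251–260.
3. H. J. Brascamp, E. H. Lieb, J. M. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974), 227–237.
4. P. Brzezinski, *Volume estimates for sections of certain convex bodies*, Math. Nachr. 286 (2013).
5. G. Ivanov, I. Tsiutsiurupa, *On the volume of sections of the cube*, Anal. Geom. Metr. Spaces 9 (2021), 1–18.
6. R. Kannan, L. Lovász, M. Simonovits, *Isoperimetric problems for convex bodies and a localization lemma*, Discrete Comput. Geom. 13 (1995), 541–559.
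7. Vu Khac Ky, *Maximal sections of the cube*, arXiv:2611.30144.
8. G. Livshyts, G. Paouris, P. Pivovarov, *On sharp bounds for marginal densities of product measures*, Israel J. Math. 216 (2016).
9. M. Madiman, J. Melbourne, P. Xu, *Rogozin's convolution inequality for locally compact groups*, arXiv preprint, 2017.
10. K. Oleszkiewicz, A. Pełczyński, *Polydisc slicing in $\mathbb C^n$*, Studia Math. 142 (2000), 281–294.
11. M. Rudelson, R. Vershynin, *Small ball probabilities for linear images of high-dimensional distributions*, Int. Math. Res. Not. (2015).
12. C. Tang, T. Tkocz, *Szarek and Ball made simple*, arXiv:2610.28384.
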